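\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\pf}{\noindent{\bf Proof.~}}
\newcommand{\bsq}{~~~\rule{.8ex}{.8ex}\medskip}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\sS}{{\mathcal S}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\begin{center}
{\Large\bf Apollonian Super-Packings:}\\[2pt]
{\Large\bf The Nesting Depth of Integral Packings}\\
\vspace{\baselineskip}
(Claude. Autonomous unpublished manuscript)\\
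\vspace{\baselineskip}
{\bf ABSTRACT}
\end{center}
An Apollonian super-packing is a system of non-crossing circles arranged in
infinitely many nested layers of Apollonian packings. Graham, Lagarias,
Mallows, Wilks and Yan proved that, up to scale, each of the eight strongly
integral super-packings contains every integral Apollonian packing, and they
asked about the depth at which a packing occurs. We show that their
containment theorem has a sharp threshold. As $N\to\infty$ through all
integers, almost all primitive packings with bounding curvature $N$ lie at
depth asymptotic to $\frac{\pi}{4G}\log N$, where $G$ is Catalan's constant.
The window around this value has width $O(\sqrt{\log N\log\log N})$, with
sub-Gaussian tails in the limit. This width is optimal: outside a sparse set
of $N$, the depth is asymptotically normal with variance
$\frac{3}{4G}\log N\log\log N$.

\section{Introduction}

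An Apollonian circle packing is {\em integral} if its curvatures are
integers, and {\em primitive} if they have no common factor. Apart from the
strip packing $(0,0,1,1)$, each primitive packing is enclosed by a bounding
circle. Let $\sP_N$ be the set of congruence classes of primitive packings
whose bounding circle has radius $1/N$. It is finite, and its size is a class
number of discriminant $-4N^2$ \cite[Theorem 4.2]{NT}.

Graham, Lagarias, Mallows, Wilks and Yan \cite{II} found that all these
packings fit into one figure. Start with the lines $y=\pm1$ and the unit
circles centered at $(\pm1,0)$, and apply the super-Apollonian group. The
result is the {\em standard super-packing}. It is one of eight primitive
strongly integral super-packings, which are all congruent. Its circles do not
cross, and each of them, together with the maximal circles inside it, forms a
primitive Apollonian packing. Every packing $P\in\sP_N$ arises in this way,
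and just once up to the Euclidean symmetries of the super-packing
\cite[Theorems 3.1, 5.1, 6.1--6.3]{II}.

The number of circles that enclose this copy of $P$ is its {\em nesting depth}
$\dep(P)$. The enclosing circles have distinct curvatures, so
$0\le\dep(P)\le N-1$. The upper bound is attained by the packing
$(-N,N+1,N^2+N,N^2+N+1)$. The closing paragraph of \cite{II} proposes the
study of this invariant for fixed $N$. In this paper we determine how many
layers of the super-packing are needed to contain almost all of $\sP_N$.

The containment theorem has been extended in several qualitative directions.
Stange \cite{St1,St2} identified the super-packing with the Schmidt
arrangement of ${\mathbb Q}(i)$, matched its circles with ideal classes, and
treated other imaginary quadratic fields. Further families of packings are
treated by Kontorovich and Nakamura \cite{KN}, Martin \cite{Ma}, and Rickards
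and Stange \cite{RS}. On the statistical side, Chaubey, Fuchs, Hines and
Stange \cite{CFHS} studied the dynamics of the super-Apollonian group.
Rickards \cite{Ri} studied how far a circle of fixed curvature lies from the
root of a single packing, which is a different notion of depth. We know of no
earlier asymptotic result on the nesting depth in $\sP_N$.

The closest analogue is the continued fraction of $a/N$ with $N$ fixed; see
\cite{He,DS,ABH}, and the recent preprint \cite{FD} for central limit
theorems. From that subject we borrow the idea of cutting an expansion at
$\sqrt N$ and reading the second half backwards. Over imaginary quadratic
fields, Kim, Lee and Lim \cite{KLL} proved a Gaussian law for the length of
the Euclidean algorithm, averaged over all denominators. Our problem has two
further features. The circles of curvature $N$ correspond to the points of a
conic modulo $N$, so they occupy only about $N$ of the $N^2$ possible
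positions. Also, long chains of tangent circles give the depth heavy tails.
These produce a normalization of the kind found for cusp windings in
hyperbolic $3$-manifolds \cite{Fr}. The results are described in \S2.

\section{Summary of Main Results}

Let $\chi$ be the nontrivial character modulo $4$ and let
$G=\sum_{n\ge1}\chi(n)n^{-2}$. Put
$$
\kappa=\frac{\pi}{4G}=0.8574\ldots,\qquad
\sigma^2=\frac{3}{4G}=0.8188\ldots,\qquad
s(N)=\sigma\sqrt{\log N\log\log N}.
$$

In \S3 we attach two points to each circle: its center, and a point of the
modular surface that we call its shape. In \S4 Theorem~\ref{th41} gives a
central limit theorem for the number of circles around a Lebesgue-random
point. In \S5 Theorem~\ref{th51} shows that the centers and the shapes of the
circles of curvature $N$ cannot concentrate on sets of small measure, down to
scale about $N^{-1/2}$. Only an absolute constant is lost, whatever the
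factorization of $N$.

In \S6 we prove the first main result, Theorem~\ref{th61}. It states that
$$
\limsup_{N\to\infty}
\frac{\#\{P\in\sP_N:\ |\dep(P)-\kappa\log N|>\lambda s(N)\}}{\#\sP_N}
\ll e^{-\lambda^2/8}.
$$
No values of $N$ are excluded. In particular the first
$(\kappa+\epsilon)\log N$ layers of the super-packing contain almost all of
$\sP_N$, and the first $(\kappa-\epsilon)\log N$ layers contain almost none.

In \S7 we prove the second main result, Theorem~\ref{th71}. For each
$\epsilon>0$ there is $\theta>0$ such that the distribution function of
$(\dep(P)-\kappa\log N)/s(N)$ on $\sP_N$ is uniformly within $\epsilon$ of
the standard normal one, for all but $O(X^{1-\theta})$ integers $N\le X$.
Hence the scale $s(N)$ in Theorem~\ref{th61} is best possible. We do not
prove the normal law for every $N$; this is discussed in \S8.

We write $e(x)=e^{2\pi ix}$, $\varphi$ for Euler's function, and $r_2(n)$ for
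the number of Gaussian integers of norm $n$. The torus $\TT=\CC/\ZZ[i]$
carries Lebesgue measure $|\cdot|$, and we identify its subsets with periodic
subsets of $\CC$. The symbols $O_P$ and $o_P$ denote estimates in
probability. Implied constants may depend on exponents $\epsilon$ and $\eta$.
We use Weil's bound $S(a,b;c)\ll(a,b,c)^{1/2}c^{1/2+\epsilon}$ for
Kloosterman sums, and his bound $O(\sqrt p)$ for complete exponential sums of
nonconstant rational functions of bounded degree modulo $p$; see
\cite[Chapter 11]{IK}.

\section{Centers and Shapes of Circles}

Let $\sS$ be the image of the standard super-packing under
$z\mapsto(z-1+i)/2$. A circle that had curvature $N$ now has radius $1/(2N)$,
and we say that it has {\em level} $N$. From now on ``circle'' means a member
of $\sS$ of finite radius. By \cite{St1,St2}, $\sS$ is the orbit of
$\hat\RR=\RR\cup\{\infty\}$ under $\Gamma=PSL(2,\ZZ[i])$, and $\Gamma$ is
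transitive on the oriented members of $\sS$, with stabilizer $PSL(2,\ZZ)$.

The members of $\sS$ are exactly the loci
$$
N|z|^2-\re(\overline{i\zeta}\,z)+N'=0,\qquad N,N'\in\ZZ,\quad
\zeta\in1+2\ZZ[i],\quad|\zeta|^2-4NN'=1 .
$$
Indeed, this family is preserved by the generators $z+1$, $z+i$, $-z$, $-1/z$
of $\Gamma$. If $N>0$, a translation makes $0\le N'\le N/2$, and $-1/z$ then
exchanges $N$ and $N'$. So every locus is equivalent to one with $N=0$, and
these are the lines $\im z\in\ZZ$.

Let $\Omega_N$ be the set of circles of level $N$ modulo $\ZZ[i]$, with
uniform probability $\PP_N$. Their centers $z_C\in\TT$ are the points
$i\zeta/(2N)$, where $\zeta$ runs over the multiplicative group
$$
U_N=\{\zeta\in1+2\ZZ[i]\bmod 2N:\ |\zeta|^2\equiv1\bmod4N\}.
$$
For $\zeta=1+2\mu$ the condition reads $\re\mu+|\mu|^2\equiv0\pmod N$. This
conic is smooth modulo every prime $p$ and has $p-\chi(p)$ points. Hence
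$U_N\to U_q$ is onto for $q\mid N$, and
$$
\#\Omega_N=\psi(N):=N\prod_{p\mid N}\Big(1-\frac{\chi(p)}p\Big)
\gg\frac{N}{\log\log3N}.
$$
Let $\dep(C)$ be the number of other circles enclosing $C$. Let $D(z;X)$ be
the number of circles of level at most $X$ with $z$ in their interior. If $C$
has level $N>X$, then the circles counted by $D(z_C;X)$ all enclose $C$,
because circles do not cross.

The Fourier coefficients of the set of centers are
$$
K_N(m)=\sum_{\zeta\in U_N}e\Big(\frac{\re(\bar m\zeta)}{2N}\Big),
\qquad m\in\ZZ[i].
$$
For $\omega\in SL(2,\ZZ/4\ZZ)$ and $c\ge1$ put
$$
S_\omega(\ell;c)=\sum_{u,v}e\Big(-\frac{u+v\ell}{4c}\Big),
$$
summed over those $u,v$ modulo $4c$ for which there is a matrix
$\mat ubcv\in SL(2,\ZZ)$ congruent to $\omega$.

\begin{lemma}\label{le31}
There are numbers $\nu(\omega,m)$ of modulus at most $1$, independent of $N$,
such that
\begin{equation}\label{301}
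K_N(m)=\sum_{k\mid N,\ k\mid m}k\sum_\omega
\nu(\omega,m/k)\,S_\omega(|m/k|^2;N/k).
\end{equation}
For $m\ne0$ we have $K_N(m)\ll|m|^{1/2}N^{1/2+\epsilon}$.
\end{lemma}

\pf Detect the condition $N\mid(|\zeta|^2-1)/4$ with the additive characters
belonging to the reduced fractions $u/c$, where $N=kc$. Shifting $\zeta$ by
$2c\ZZ[i]$ shows that such a fraction contributes only when $k\mid m$. This
gives $K_N(m)=\sum_k kK^*_{N/k}(m/k)$, where
$$
K_c^*(m)=\frac1c\sum_{\substack{u\bmod c\\(u,c)=1}}\
\sum_{\substack{\zeta\bmod2c\\ \zeta\equiv1\bmod2}}
e\Big(\frac{u(|\zeta|^2-1)+2\re(\bar m\zeta)}{4c}\Big).
$$
Choose $b,v$ with $uv-bc=1$ and put $\zeta=\zeta'-vm$. The numerator becomes
$$
-(u+v|m|^2)+u|\zeta'|^2-2bc\re(\bar m\zeta')+bcv|m|^2 .
$$
The class of $\zeta'$ modulo $2$, and the contribution of the last two terms,
depend only on $m$ and on $\mat ubcv$ modulo $4$. What remains is a product
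of two of the Gauss sums
$g_j=\sum_{x\bmod2c,\ x\equiv j\,(2)}e(ux^2/4c)$, $j=0,1$. For odd $c$ we
have $g_0^2=\chi(c)c$ and $g_1=i^{uc}g_0$. For $c\equiv2\pmod4$ we have
$g_0=0$ and $g_1^2=2i^uc$. For $4\mid c$ we have $g_1=0$ and $g_0^2=2i^uc$.
So the product divided by $c$ depends only on the same data, and has modulus
at most $2$. Averaging over the $16$ lifts of $(u,v)$ modulo $4c$ proves
(\ref{301}).

Let $\omega=\mat{u_0}{b_0}{c_0}{v_0}$ with $c\equiv c_0\pmod4$. If $c$ is
odd, then $S_\omega(\ell;c)$ is a root of unity times
$S(\bar4,\bar4\ell;c)$. If $c$ is even, the conditions of summation are
$uv\equiv1+b_0c\pmod{4c}$ and $u\equiv u_0\pmod4$. Then $S_\omega(\ell;c)$ is
a bounded combination of the four sums $S(1+jc,(1+b_0c)\ell;4c)$. In both
cases $S_\omega(\ell;c)\ll c^{1/2+\epsilon}$, and the last claim follows.\bsq

By the Erd\H os--Tur\'an--Koksma inequality, the centers of $\Omega_N$ have
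discrepancy $O(N^{-1/4})$ in $\TT$. We draw two consequences.

First, by \cite[Theorems 6.1--6.3]{II}, $\sP_N$ is the quotient of $\Omega_N$
by a group of order $4$ generated by two reflections, and this group
preserves depth. Circles with nontrivial stabilizer have centers on finitely
many horizontal and vertical lines, so there are $o(\psi(N))$ of them. {\em It
therefore suffices to prove our limit theorems for $\dep(C)$ under $\PP_N$.}

Second, let $Q$ be a unit square with integer corners, and let $g$ be a
function on $Q$ whose derivatives of order at most two are $O(1)$. The
Koksma--Hlawka inequality and the identity
$\psi(n)/n=\sum_{d\mid n}\mu(d)\chi(d)/d$ give, for $Y\ge1$,
\begin{equation}\label{302}
\sum_{n\le Y}\ \sum_{C\text{ of level }n,\ z_C\in Q}\frac{g(z_C)}{n^2}
=\frac{\log Y}{G}\int_Qg+O(1).
\end{equation}
There is a companion formula for Gaussian rationals. Define the level of
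$\rho=p/q$, in lowest terms, to be $A(\rho)=|q|^2$. For fixed $q$, M\"obius
inversion gives
$\sum_pg(p/q)=\#(\ZZ[i]/q)^\times\int_Qg+O(|q|^{1+\epsilon})$. Summing over
$q$ modulo units gives
\begin{equation}\label{303}
\sum_{\rho\in Q,\ A(\rho)\le Y}\frac{g(\rho)}{A(\rho)^2}
=\frac{2\sigma^2}{\pi}\log Y\int_Qg+O(1),
\end{equation}
since $\frac\pi4\zeta_{{\mathbb Q}(i)}(2)^{-1}=\frac{3}{2\pi G}=2\sigma^2/\pi$.

For each circle $C$, of level $N$, fix a {\em frame}. This is an element
$\gamma\in\Gamma$ that maps the interior of $C$ onto the lower half-plane,
and for which $\tau_C=\gamma(\infty)$ lies in the standard fundamental domain
of $PSL(2,\ZZ)$. We call $\tau=\tau_C$ the {\em shape} of $C$ and
$y=y_C=\im\tau\ge\sqrt3/2$ its {\em height}. Write $\gamma^{-1}=\mat abcd$
and $A=|c|^2$. Then $\tau=-d/c$ and
$\gamma^{-1}(w)=a/c-c^{-2}(w-\tau)^{-1}$. So $\gamma^{-1}$ acts on levels as
follows.
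\begin{equation}\label{304}
\begin{array}{l|l}
\text{object in the $w$-plane}&\text{level of its image}\\ \hline
\text{line }\im w=j&A|y-j|\\
\text{circle of level $n$, center $w_0$, radius $r=1/2n$}
 &An\,\big||w_0-\tau|^2-r^2\big|\\
\text{rational point $w$ of level $n$}&An\,|w-\tau|^2
\end{array}
\end{equation}
In particular $N=Ay$. The circles enclosing $C$ are the images of the lines
$\im w=j$ with $1\le j<y$, and of the circles with $\tau$ in their interior.

\begin{lemma}\label{le32}
Let $C$ have level $N\le X$ and height $y$. Let $V(C;X)=\sum(N/N')^2$, summed
over the circles $C'\ne C$ inside $C$ of level $N'\le X$. Then
$$
V(C;X)=\kappa\log\frac XN+\sum_{j\ge1,\ A(y+j)\le X}\frac{y^2}{(y+j)^2}
+O(\log(2+y)).
$$
Moreover, summing over the rational points $\rho\neq\gamma^{-1}(\infty)$ of
level at most $X$ in the closed disk of $C$,
$$
\sum_\rho\Big(\frac N{A(\rho)}\Big)^2=\frac{\sigma^2}2\log\frac XN+O(\log(2+y)).
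$$
\end{lemma}

\pf Work in the frame of $C$. The lines $\im w=-j$ give the sum over $j$. Put
$Y=X/N$ and $F(w)=|w-\tau|^2/y$, so that $F\ge\sqrt3/2$ on the lower
half-plane. A circle there of level $n$ and center $w_0$ has
$(N/N')^2=(nF(w_0))^{-2}(1+O(n^{-2}))$ and $N'/N\asymp nF(w_0)$.

On each unit square $Q$ of the lower half-plane, $F$ has a constant order of
magnitude $F_Q$, and the derivatives of $F^{-2}$ are $O(F_Q^{-2})$. By
(\ref{302}), replacing the condition $N'/N\le Y$ by $n\le Y$ costs
$O(F_Q^{-2}\log(2+F_Q))$. Within the same error, $Q$ then contributes
$G^{-1}\log Y\int_QF^{-2}$. The first formula follows, because
$$
\int_{\im w<0}F^{-2}=\frac\pi4,\qquad
\sum_QF_Q^{-2}\log(2+F_Q)\ll\log(2+y).
$$
The second follows in the same way from (\ref{303}) and the last row of
(\ref{304}).\bsq

\section{The Depth of a Random Point}

In this section $z$ is uniformly distributed on $\TT$, and $L=\log X$.

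\begin{theorem}\label{th41}
As $X\to\infty$, the variable $(D(z;X)-\kappa\log X)/s(X)$ converges in
distribution to a standard normal variable.
\end{theorem}

The proof comes after two lemmas. An Apollonian packing fills its disk or
strip up to a null set. So almost every $z$ lies inside an infinite chain of
circles $C_0,C_1,\dots$ with $\dep(C_k)=k$. Write $N_k$ and $y_k$ for their
levels and heights. Given $C_0,\dots,C_k$, the point $z$ is uniform in the
disk of $C_k$. The variable $T=D(z;X)=\min\{k:N_k>X\}$ is a bounded stopping
time, and $\EE T=\sum_{n\le X}\pi\psi(n)/4n^2\ll L$.

The description of the enclosing circles after (\ref{304}) gives
\begin{equation}\label{401}
y_0\le1,\qquad\text{and}\qquad y_{k+1}>2\ \Longrightarrow\ y_k=y_{k+1}-1 .
\end{equation}
Indeed, if $y_{k+1}>2$, then $C_k$ is the line $\im w=1$ in the frame of
$C_{k+1}$, and translating by $-i$ gives a frame of $C_k$.

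\begin{lemma}\label{le42}
For an integer $H\ge2$ let $R_H=\#\{k<T:H<y_k\le H+1\}$. Then
$$
\EE R_H\ll\frac L{H^2},\qquad
\EE\Big(R_H-\frac{\sigma^2L}{H^2}\Big)^2\ll\frac L{H^2}+\frac{L^2}{H^5}.
$$
\end{lemma}

\pf If $y_C>1$, the point $\gamma^{-1}(\infty)$ does not depend on the frame.
We call it the {\em cusp} of $C$; its level is $N/y_C$. Conversely, send a
rational point $\rho$ to $\infty$. The circles through $\rho$ then become
horizontal lines, so they form two nested families, one on each side of
$\rho$. In each family the ratio of the level to $A(\rho)$ runs through a
progression with difference $1$ and first term in $(0,1]$. When this ratio
exceeds $1$, it is the height and $\rho$ is the cusp. Thus each $\rho$ is the
cusp of exactly two circles with height in $(H,H+1]$, and their interiors are
disjoint.

Such a circle has level $A(\rho)y$ and area $\pi/(2A(\rho)y)^2$. By
(\ref{303}), $\EE R_H\ll L/H^2$ and
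\begin{equation}\label{402}
\EE R_H\ge\frac{\sigma^2L}{H^2}-O\Big(\frac L{H^3}+\frac{\log H}{H^2}\Big).
\end{equation}
Next, $\EE R_H^2=\EE R_H+2\sum_C\sum_{C'}\operatorname{area}(C')$. Here $C$
and $C'$ have levels $N,N'\le X$ and heights in $(H,H+1]$, and $C'\ne C$ is
inside $C$. The cusp of $C'$ lies in the closed disk of $C$ and differs from
the cusp of $C$. Lemma~\ref{le32} therefore bounds the inner sum by
$$
\operatorname{area}(C)\,H^{-2}\big(\sigma^2\log(X/N)+O(\log H)\big).
$$
By (\ref{303}) and partial summation,
$$
\sum_C\operatorname{area}(C)\log\frac XN
\le\frac{\pi}{2H^2}\sum_{\rho\in\TT,\ A(\rho)\le X}\frac{\log(X/A(\rho))}{A(\rho)^2}
=\frac{\sigma^2L^2+O(L)}{2H^2}.
$$
Hence $\EE R_H^2\le\sigma^4L^2/H^4+O(L/H^2)$. Together with (\ref{402}) this
proves the lemma.\bsq

\begin{lemma}\label{le43}
We have $\EE[(N_{k+1}/N_k)^{1/2}\mid C_k]\ll1$. There is a function
$h(C)=y_C+O(\log(2+y_C))$ such that the variables
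$$
\xi_k=1-\kappa\log(N_{k+1}/N_k)+h(C_{k+1})-h(C_k)
$$
satisfy $\EE[\xi_k\mid C_0,\dots,C_k]=0$.
\end{lemma}

\pf The first expectation is $\sum(N_k/N')^{3/2}$, summed over the maximal
circles inside $C_k$. In the frame of $C_k$ these are the line $\im w=-1$ and
the circles of the strip packing above that line. The sum of $n^{-3/2}$ over
one period of the strip packing converges, since the exponent of an
Apollonian packing is less than $1.32$ \cite{Bo}. With $F$ as in
Lemma~\ref{le32}, the expectation is $\ll1+\sum_{x\in\ZZ}F(x)^{-3/2}\ll1$.

Put $h_X(C)=V(C;X)-\kappa\log(X/N)$ if $C$ has level $N\le X$, and
$h_X(C)=0$ otherwise. Lemma~\ref{le32} gives $h_X(C)\ll y_C$, uniformly in
$X$. There are countably many circles, so $h_X$ converges pointwise to a
function $h$ along some sequence $X\to\infty$. The same lemma gives
$h(C)=y_C+O(\log(2+y_C))$.

Now $V(C_k;X)$ is the conditional expectation of $\#\{j>k:N_j\le X\}$.
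Conditioning on $C_{k+1}$ gives, for $X\ge N_k$,
$$
h_X(C_k)=\EE\Big[{\bf1}_{N_{k+1}\le X}
-\kappa\log\frac{\min(N_{k+1},X)}{N_k}+h_X(C_{k+1})\ \Big|\ C_k\Big].
$$
By (\ref{401}) we have $y_{k+1}\le y_k+2$. This and the first assertion allow
us to apply dominated convergence.\bsq

\paragraph{Proof of Theorem~\ref{th41}.}
We use McLeish's martingale central limit theorem \cite{Mc} in the following
form \cite{GH,La}. If a martingale difference array satisfies
$\EE\max_k|X_{nk}|\to0$ and $\sum_kX_{nk}^2\to1$ in probability, then
$\sum_kX_{nk}$ is asymptotically standard normal. We apply this to
$\xi_k{\bf1}_{k<T}/s(X)$.

Let $I_k$ be the indicator of $y_{k+1}\le2$. By (\ref{401}),
\begin{equation}\label{403}
y_{k+1}-y_k=-y_kI_k+O(1),\qquad
y_{k+1}^2-y_k^2=2y_k-y_k^2I_k+O(1+y_kI_k).
\end{equation}
So Lemma~\ref{le43} gives $\xi_k=-y_kI_k+\xi_k'$ with
$\EE[(\xi_k')^2\mid C_k]\ll\log^2(2+y_k)$. By Lemma~\ref{le42},
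\begin{equation}\label{404}
\EE\sum_{k<T}(\xi_k')^2\ll\EE T+\sum_{H\ge2}(\log H)^2\,\EE R_H\ll L .
\end{equation}
If $y_k>H$ for some $k<T$, then $R_H>0$ by (\ref{401}). This has probability
$O(L/H^2)$, and therefore $\EE\max_{k\le T}y_k\ll\sqrt L$. With (\ref{404})
we get $\EE\max_{k<T}|\xi_k|\ll\sqrt L=o(s(X))$.

Summing the first relation in (\ref{403}) gives $\sum_{k<T}y_kI_k\ll T+1$.
Summing the second then gives
$$
\sum_{k<T}y_k^2I_k=2\sum_{k<T}y_k+O(T+1+y_T^2)=2\sum_{H\ge2}HR_H+O_P(L).
$$
With probability $1-o(1)$ there are no terms with $H>\sqrt L\log L$. The
terms with $\sqrt L<H\le\sqrt L\log L$ have total expectation
$O(L\log\log L)$. For the remaining terms, Lemma~\ref{le42} gives
$$
\sum_{2\le H\le\sqrt L}\EE\Big|HR_H-\frac{\sigma^2L}H\Big|
\ll\sum_{2\le H\le\sqrt L}\big(\sqrt L+LH^{-3/2}\big)\ll L .
$$
Thus $\sum_{k<T}y_k^2I_k=(1+o_P(1))\sigma^2L\log L$. By (\ref{404}) the same
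holds for $\sum_{k<T}\xi_k^2$. It follows that $\sum_{k<T}\xi_k/s(X)$ is
asymptotically standard normal.

Finally,
$$
\sum_{k<T}\xi_k=T-\kappa\log(N_T/N_0)+h(C_T)-h(C_0)=T-\kappa L+O_P(\sqrt L).
$$
For the last step, $h(C_T)=O_P(\sqrt L)$ by the bound on the heights. Also
$\log(N_T/X)=O_P(\sqrt L)$, because
$\EE\sum_{k<T}\log^2(N_{k+1}/N_k)\ll\EE T\ll L$.\bsq

\section{Close Pairs of Circles}

In this section and the next, $N$ is large, $L=\log N$ and
$\delta=L^{1/8}N^{-1/2}$. The following theorem lets us pass from a random
point to a random circle of level $N$.

\begin{theorem}\label{th51}
Let $E\subseteq\TT$ be measurable, and let $H\ge2$. The following hold under
$\PP_N$, with absolute implied constants.

(1) The Euclidean disk of radius $\delta$ about $z_C$ lies in $E$ with
probability $O(|E|^{1/2})$.

(2) The hyperbolic disk of radius $\delta$ about $\tau_C$ lies in $E$ with
probability $O(|E|^{1/2})$.

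(3) We have $y_C>H$ with probability $O(H^{-1/2})$.
\end{theorem}

We deduce this from two counts of close pairs, in the spirit of Linnik's
basic lemma \cite{Li}. The usual loss of $N^\epsilon$ would be too large
here. We avoid it with the following special case of a sieve bound of Chan,
Koymans, Pagano and Sofos \cite[Theorem 1.9]{CKPS}.

\begin{lemma}\label{le52}
Let $W\ge2$ and $q\le W^3$, and let $g(d)$ be either $1/d$ or $\psi(d)/d^2$.
Let $a_n\ge0$ be supported on integers $1\le n\le W^3$ that share no odd
prime factor with $q$. Suppose that
$$
\sum_{d\mid n}a_n=Wg(d)+O(W^{9/10})\qquad
\text{for } d\le W^{1/10},\ (d,2q)=1 .
$$
Then $\sum_na_nr_2(n)\ll W\psi(q)/q$.
\end{lemma}

\pf Apply the cited theorem to the odd parts of the integers $n$, with the
multiplicative function $r_2/4$ and the density
$g^*(d)=g(d){\bf1}_{(d,2q)=1}$. Uniformly in $q$, it bounds the sum by a
constant times
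$$
W\prod_{p\le W}(1-g^*(p))\sum_{d\le W}r_2(d)g^*(d)
\ll W\prod_{p\le W,\ p\nmid2q}\Big(1+\frac{\chi(p)}p\Big)
\ll\frac{W\psi(q)}q .\bsq
$$

Both counts will be split according to a factorization $N=fq$. Put
$f^*=f/\varphi(f)$ and
$$
B_f=\delta^2f(f^*)^2\psi(q)^2\varphi(q)/q .
$$
We have $f/f^*\le\psi(N)/\psi(q)\le ff^*$ and
$\varphi(q)/q\le f^*\varphi(N)/N$. Hence
\begin{equation}\label{501}
\sum_{f\mid N}B_f\le\delta^2\psi(N)^2\frac{\varphi(N)}N\sum_{f\mid N}\frac{(f^*)^5}f
\ll\delta^2\psi(N)^2 .
\end{equation}
Note also that $N\log\log N\ll\delta^2\psi(N)^2$.

\begin{lemma}\label{le53}
There are $O(\delta^2\psi(N)^2)$ pairs $C,C'\in\Omega_N$ whose centers are
within $2\delta$ of each other in $\TT$.
\end{lemma}

\pf Such a pair consists of $\zeta,\zeta'\in U_N$ with
$\zeta'\equiv\zeta+2h\pmod{2N}$ and $|h|\le2\delta N$. The case $h=0$ gives
$\psi(N)$ pairs, so assume $h\neq0$. Write $\zeta'=\zeta(1+2\mu)$ in $U_N$,
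so that $h\equiv\zeta\mu\pmod N$. Let $f$ be the largest divisor of $N$ that
divides $h$, and put $q=N/f$, $h=fh_0$, $\mu=f\mu_0$ and $\ell=|h_0|^2$. No
prime factor of $q$ divides $\mu_0$, and modulo $q$ we have
$$
h_0\equiv\zeta\mu_0,\qquad|\mu_0|^2\equiv\ell,\qquad\re\mu_0\equiv-f\ell .
$$
A prime dividing both $\ell$ and $q$ would divide $\mu_0$, so $(\ell,q)=1$.
Thus $\mu_0\equiv\ell(-f+it)$, where $\ell(t^2+f^2)\equiv1\pmod q$. Let
$a_\ell$ be the number of solutions $t$ modulo $q$. The data $h,t$ determine
$\zeta$ modulo $q$, which leaves at most $4\psi(N)/\psi(q)$ choices for
$\zeta$. So the number of pairs belonging to $f$ is
\begin{equation}\label{502}
\ll ff^*\sum_{1\le\ell\le R}a_\ell r_2(\ell),\qquad R=4\delta^2q^2 .
\end{equation}

The Fourier coefficients of $a_\ell$ are
$\hat a(m)=\sum_te(m(t^2+f^2)^{-1}/q)$, summed over $t$ modulo $q$ with
$(t^2+f^2,q)=1$. Consider such a sum modulo $p^k$ with $p\nmid m$. For $k=1$
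it is $O(\sqrt p)$. For $k\ge2$, shifting $t$ by multiples of
$p^{\lceil k/2\rceil}$ shows that only those $t$ with
$p^{\lfloor k/2\rfloor}\mid2t$ contribute, and there are at most $2p^{2k/3}$
of them. Hence $\hat a(m)\ll q^{2/3+\epsilon}(m,q)^{1/3}$. Completing the sum
gives, for $(d,q)=1$,
\begin{equation}\label{503}
\sum_{\ell\le R,\ d\mid\ell}a_\ell=\frac Wd+O(q^{2/3+\epsilon}),
\qquad W=\frac{R\,\hat a(0)}q .
\end{equation}
The polynomial $t^2+f^2$ has $1+\chi(p)$ roots modulo $p$ if $p\nmid f$, and
one root otherwise. So
$Rq^{-\epsilon}\ll W\ll\delta^2f^*\varphi(q)\psi(q)$.

If $f\le N^{1/100}$, then $W\gg N^{0.97}$, and Lemma~\ref{le52} shows that
(\ref{502}) is $O(B_f)$. If $f>N^{1/100}$, we may assume $R\ge1$, that is,
$q\ge1/(2\delta)$. By (\ref{503}) and the divisor bound, (\ref{502}) is then
$\ll N^\epsilon(\delta^2N^2/f+Nq^{-1/3})\ll N^{0.995}$. Summing over $f$ and
using (\ref{501}) completes the proof.\bsq

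\begin{lemma}\label{le54}
There are $O(\delta^2\psi(N)^2)$ triples
$(C,C',g)\in\Omega_N^2\times PSL(2,\ZZ)$ for which the hyperbolic distance
from $\tau_C$ to $g\tau_{C'}$ is at most $2\delta$.
\end{lemma}

\pf Let $(c,d)$ be the bottom row of the inverse of the frame of $C$. As in
\cite{St1}, consider the lattice $\Lambda=\ZZ c+\ZZ d$. It has index
$|c|^2y_C=N$ in $\ZZ[i]$ and lies in no proper ideal. It determines
$C\in\Omega_N$, because a bottom row determines an element of $\Gamma$ up to
translation.

Likewise $g\tau_{C'}=-d'/c'$ for a basis $(c',d')$ of the lattice $\Lambda'$
of $C'$. Let $\Theta$ be the real-linear map that sends $(c,d)$ to $(c',d')$.
It has determinant $1$, and the logarithm of the ratio of its singular values
is the distance from $\tau_C$ to $g\tau_{C'}$. The triple is determined by
$\Lambda$ and $\Theta$.

Let $q$ be the least positive integer for which $M=q\Theta$ maps $\ZZ[i]$
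into itself. Since $N\ZZ[i]\subseteq\Lambda$, we have $N=fq$ for an integer
$f$. The elementary divisors of $M$ are $1$ and $q^2$. Therefore
$$
\Lambda\subseteq\{x\in\ZZ[i]:Mx\equiv0\bmod q\},\qquad
\Lambda'\subseteq M\ZZ[i]+q\ZZ[i],
$$
and the lattices on the right have index $q$. Given $M$, the number of
choices for $\Lambda$ is thus at most $\sum_{k\mid f}k\le ff^*$. Write
$2Mx=\alpha x+\beta\bar x$ with $\alpha,\beta\in\ZZ[i]$. Then
$$
|\alpha|^2=4q^2+|\beta|^2,\qquad|\beta|\le2q\sinh\delta\le4\delta q .
$$

We claim that $\beta$ is prime to the odd part $q'$ of $q$. Otherwise some
prime $p\mid q'$ divides both $|\alpha|^2$ and $|\beta|^2$. Let
$\varpi\mid p$ be a Gaussian prime dividing $\alpha$. If $\varpi\mid\beta$,
then $\Lambda'\subseteq\varpi\ZZ[i]$. If not, then $p$ splits and
$\bar\varpi\mid\beta$. In that case the kernel of the nonzero map $M$ modulo
$p$ is $\bar\varpi\ZZ[i]$, so $\Lambda\subseteq\bar\varpi\ZZ[i]$. Both
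conclusions are impossible, and the claim follows.

The number of triples belonging to $f$ is therefore at most
\begin{equation}\label{504}
ff^*\sum_{|\beta|\le4\delta q,\ (\beta,q')=1}r_2(4q^2+|\beta|^2).
\end{equation}
For odd $k$, each unit modulo $k$ is the norm of exactly $\psi(k)$ Gaussian
residues. Use M\"obius inversion over the Gaussian divisors of $q'$, and
count lattice points in disks. For $(k,2q)=1$, the number of $\beta$ in
(\ref{504}) with $k\mid4q^2+|\beta|^2$ is then
$$
W\frac{\psi(k)}{k^2}+O\big(N^\epsilon(\delta q+k)\big),\qquad
W=16\pi\delta^2q^2\frac{\varphi(q')\psi(q')}{(q')^2}
\asymp\delta^2\varphi(q)\psi(q).
$$
If $f\le N^{1/100}$, Lemma~\ref{le52} shows that (\ref{504}) is $O(B_f)$. If
$f>N^{1/100}$, the terms with $\beta\ne0$ contribute
$O(N^{2+\epsilon}\delta^2/f)=O(N^{0.995})$. The term $\beta=0$ occurs only
when $q$ is a power of $2$. Then $r_2(4q^2)=4$, so these terms total
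$O(N\log\log N)$. Now use (\ref{501}).\bsq

\paragraph{Proof of Theorem~\ref{th51}.}
Suppose that $n$ circles of $\Omega_N$ have the property in (1). Let $F$ be
the sum of the indicator functions of their $\delta$-disks in $\TT$. Then
$\int F\asymp n\delta^2$, and $\int F^2\ll\delta^4\psi(N)^2$ by
Lemma~\ref{le53}. Since $F$ is supported in $E$, the Cauchy--Schwarz
inequality gives $n\ll\psi(N)|E|^{1/2}$.

For (2) and (3), sum instead the indicators of the hyperbolic disks and all
their translates under $PSL(2,\ZZ)$. Integrate over the modular surface and
use Lemma~\ref{le54}. In (2) the support lies in the image of
$E\cap\{0\le\re w\le1,\ \im w\ge\frac12\}$, which has hyperbolic area
$O(|E|)$. In (3) it lies in the image of $\{\im w\ge H/2\}$, which has area
$O(1/H)$.\bsq

\section{The Depth Threshold for Every Curvature}

We can now prove the first main result.

\begin{theorem}\label{th61}
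There is an absolute constant $B$ such that, for every $\lambda>0$,
$$
\limsup_{N\to\infty}
\frac{\#\{P\in\sP_N:\ |\dep(P)-\kappa\log N|>\lambda s(N)\}}{\#\sP_N}
\le Be^{-\lambda^2/8}.
$$
\end{theorem}

We count the large circles enclosing $C$ by means of its center, and the
small ones by means of its shape. The next lemma does both.

\begin{lemma}\label{le62}
Let $N\to\infty$ along any sequence, and let $Y\le\sqrt N$ satisfy
$\log Y/\log N\to\theta>0$. Let $Z(C)$ be either $D(z_C;Y)$ or
$\dep(C)-D(z_C;N/Y)$. Then for every $\lambda>0$,
$$
\limsup\ \PP_N\big(|Z(C)-\kappa\log Y|>\lambda s(N)\big)\ll e^{-\lambda^2/4\theta},
$$
with an absolute implied constant.
\end{lemma}

\pf Put $t=L^{1/5}/Y$. Let $D^\pm(w)$ count the circles of level at most $Y$
whose center $w_0$ and radius $r$ satisfy $|w-w_0|<r\pm t$. Then
$D^-\le D(\cdot\,;Y)\le D^+$, and
$$
\int_\TT(D^+-D^-)\ll\sum_{n\le Y}\psi(n)\Big(\frac tn+t^2\Big)\ll L^{2/5}=o(s(N)).
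$$
Let $E$ be the set on which
$$
D^++L^{1/32}>\kappa\log Y+\lambda s(N)\qquad\text{or}\qquad
D^-<\kappa\log Y-\lambda s(N).
$$
Since $s(Y)^2\sim\theta s(N)^2$, Theorem~\ref{th41} gives
$\limsup|E|\le2e^{-\lambda^2/2\theta}$.

Take first $Z(C)=D(z_C;Y)$. As $\delta\le t$, we have
$D^-(w)\le Z(C)\le D^+(w)$ whenever $|w-z_C|<\delta$. So the event in the
lemma forces this disk to lie in $E$, and Theorem~\ref{th51}(1) applies.

In the second case, $Z(C)$ is the number of circles of level greater than
$N/Y$ that enclose $C$. By Theorem~\ref{th51}(3) we may assume
$y=y_C\le L^{1/32}$. Each $w$ in the hyperbolic $\delta$-disk about
$\tau=\tau_C$ then satisfies $|w-\tau|\le2y\delta\le t/2$. We claim that
\begin{equation}\label{601}
D^-(w)\le Z(C)\le D^+(w)+y .
\end{equation}
Work in the frame of $C$. A circle counted by $D^-(w)$ has
$|w_0-\tau|<r-t/2$. Its image therefore encloses $C$, and by (\ref{304}) has
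level
$$
An(r^2-|w_0-\tau|^2)>\frac{Anrt}2=\frac{NL^{1/5}}{4yY}>\frac NY .
$$
Conversely, a circle counted by $Z(C)$ comes either from one of fewer than
$y$ lines, or from a circle of some level $n$ with $\tau$ in its interior. In
the latter case $N/Y<Anr^2=A/4n<N/n$. So $n<Y$, and that circle is counted by
$D^+(w)$. This proves (\ref{601}). The event in the lemma now forces the
hyperbolic disk to lie in $E$, and Theorem~\ref{th51}(2) applies.\bsq

\paragraph{Proof of Theorem~\ref{th61}.}
By \S3 we may work with $\Omega_N$. For $Y=\sqrt N$, the two quantities
$Z(C)$ in Lemma~\ref{le62} add up to $\dep(C)$. Apply the lemma to each of
them, with $\theta=\frac12$ and with $\lambda/2$ in place of $\lambda$.\bsq

\section{The Gaussian Law}

Let $\Phi$ be the standard normal distribution function, and for $N\ge3$ put
$$
\Delta(N)=\sup_{x\in\RR}\left|
\frac{\#\{P\in\sP_N:\ \dep(P)\le\kappa\log N+x\,s(N)\}}{\#\sP_N}-\Phi(x)\right| .
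$$

\begin{theorem}\label{th71}
For every $\epsilon>0$ there is $\theta>0$ such that $\Delta(N)\le\epsilon$
for all but $O(X^{1-\theta})$ integers $N\le X$. In particular
$\Delta(N)\to0$ along a set of integers of density one, and along a set of
primes of relative density one.
\end{theorem}

The centers in $\Omega_N$ are too few to be equidistributed at scales much
below $N^{-1/2}$. We show that for most $N$ they nevertheless integrate a
given function correctly, even if it oscillates at scales close to $N^{-1}$.
This rests on the following large sieve inequality.

\begin{lemma}\label{le72}
Let $1\le J\le X^{1/2}$ and $|\alpha_c|\le1$. For each $\omega$,
$$
\sum_{1\le\ell\le X^2/J}\Big|\sum_{X<c\le2X}\alpha_cS_\omega(\ell;c)\Big|^2
\ll X^4J^{-1/5}.
$$
\end{lemma}

\pf Put $Y=X^2/J$. Take an even Schwartz function $w\ge0$ with $w\ge1$ on
$[0,1]$ and $\hat w$ supported in $[-1,1]$. Insert the weight $w(\ell/Y)$,
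open the square, and apply Poisson summation in $\ell$. The sum is then at
most
\begin{equation}\label{701}
Y\sum_{\gamma,\gamma'}\alpha_c\overline{\alpha_{c'}}\,
e\Big(\frac{u'}{4c'}-\frac u{4c}\Big)\hat w\Big(\frac{Yj}{4cc'}\Big),
\qquad j=vc'-v'c .
\end{equation}
Here $\gamma=\mat u*cv$ and $\gamma'=\mat{u'}*{c'}{v'}$ are matrices of
$SL(2,\ZZ)$ congruent to $\omega$, with $X<c,c'\le2X$. Let
$\Gamma_\infty=\mat1{4\ZZ}01$. Each matrix is taken modulo $\Gamma_\infty$ on
the left, and the pair is taken modulo $\Gamma_\infty$ on the right. Only
terms with $|j|\le16J$ occur.

The matrix $\gamma'\gamma^{-1}=\mat a*jd$ is congruent to the identity modulo
$4$. If $j=0$ it lies in $\Gamma_\infty$, and these terms contribute
$O(YX^2)=O(X^4/J)$.

Fix $j\ne0$ with $4\mid j$, and put $n=4|j|$. The double cosets of
$\gamma'\gamma^{-1}$ under $\Gamma_\infty$ correspond to the units $d$ modulo
$n$ with $d\equiv1\pmod4$, and $a$ is the inverse $\bar d$ of $d$ modulo $n$.
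Once a representative is fixed, the pair is determined by the first column
$(u,c)$ of $\gamma$. This column runs over the coprime pairs congruent to the
first column $(u_0,c_0)$ of $\omega$. From $c'=ju+dc$ and $c=ac'-ju'$ we get
$$
\frac{u'}{4c'}-\frac u{4c}=\frac{a+d}{4j}-\frac1{4j}\Big(\frac{c'}c+\frac c{c'}\Big).
$$
The factor $e(-(c'/c+c/c')/4j)\,\hat w(Yj/4cc')$ is a smooth function of
$(c/X,c'/X)\in[\frac12,3]^2$, with derivatives bounded uniformly in $j$.
After a smooth cutoff, a Fourier expansion separates $c$ from $c'$ at bounded
cost. It remains to bound
$$
T_j=\sum_de\Big(\frac{d+\bar d}{4j}\Big)\sum_{(u,c)}\beta_c\beta'_{ju+dc},
$$
where $\beta$ and $\beta'$ are bounded by $1$ and supported on $(X,2X]$.

Remove the coprimality condition by M\"obius inversion, writing
$(u,c)=f(u_1,c_1)$ with $f\le2X$ odd. As $u_1$ varies in its class modulo
$4$, the integer $ju_1+dc_1$ runs over the class $dc_1+jfu_0$ modulo $n$. So
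the term belonging to $f$ has the form
$$
\sum_de\Big(\frac{d+\bar d}{4j}\Big)\sum_{x\bmod n}F_1(x)F_2(dx),
\qquad|F_1|,|F_2|\ll\frac X{fn}+1,
$$
with $F_1,F_2$ independent of $d$.

The units modulo $n$ act on $\ell^2(\ZZ/n\ZZ)$ by commuting unitary
operators. Diagonalize them, and detect $d\equiv1\pmod4$ by $(1+\chi(d))/2$.
The norm of this bilinear form is then at most the largest modulus of a sum
$\sum_d\chi_1(d)e((d+\bar d)/4j)$ over all units $d$, where $\chi_1$ is a
character modulo $n$. The square of that modulus is at most
$$
\sum_{t\bmod n,\ (t,n)=1}|S(t-1,\bar t-1;n)|
\ll n^{1/2+\epsilon}\sum_{t\bmod n}(t-1,n)^{1/2}\ll n^{3/2+2\epsilon}.
$$
Since $n^2\ll X$, we obtain
$$
T_j\ll n^{7/4+\epsilon}\sum_{f\le2X}\Big(\frac X{fn}+1\Big)^2
\ll X^2n^{-1/4+\epsilon}.
$$
The terms with $j\ne0$ in (\ref{701}) thus total
$O(YX^2J^{3/4+\epsilon})=O(X^4J^{-1/5})$.\bsq

\begin{lemma}\label{le73}
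Let $0<\eta<1$, and let $g$ be a trigonometric polynomial on $\TT$ whose
frequencies have modulus at most $X^{1-\eta}$. Then
$$
\sum_{X<N\le2X}\Big|\sum_{C\in\Omega_N}g(z_C)-\psi(N)\int_\TT g\Big|
\ll X^{2-\eta/25}\|g\|_2 .
$$
\end{lemma}

\pf Write $g(z)=\sum_m\hat g(m)e(\re(\overline{im}\,z))$. For suitable
$\alpha_N$ of modulus $1$, the left side is
$\sum_N\alpha_N\sum_{m\ne0}\hat g(m)K_N(m)$. By (\ref{301}) this equals
$$
\sum_{k\le X^{1-\eta}}k\sum_\omega\ \sum_{0<|m|\le X^{1-\eta}/k}
\hat g(km)\nu(\omega,m)\sum_{X/k<c\le2X/k}\alpha_{kc}S_\omega(|m|^2;c).
$$
Apply the Cauchy--Schwarz inequality in $m$ and the bound
$r_2(\ell)\ll X^\epsilon$. Then apply Lemma~\ref{le72} with $X/k$ in place of
$X$ and with $J=X^{\eta/2}$. This is allowed, since $J\le(X/k)^{1/2}$ and
$|m|^2\le(X/k)^2/J$. The term belonging to $k$ is
$O(k^{-1}X^{2+\epsilon-\eta/20}\|g\|_2)$, and we sum over $k$.\bsq

\paragraph{Proof of Theorem~\ref{th71}.}
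Fix $0<\eta<\frac15$ and $x\in\RR$, and put $X_0=X^{1-2\eta}$. Let $g$ be the
indicator function of
$$
\{z\in\TT:\ D(z;X_0)\le\kappa\log X_0+x\,s(X)\}.
$$
By Theorem~\ref{th41}, $\int g\to\Phi(x/\sqrt{1-2\eta})$ as $X\to\infty$.

Take a Schwartz function $k\ge0$ on $\CC$ with integral $1$ and with Fourier
transform supported in the unit disk. Put
$k_X(z)=X^{2-2\eta}k(X^{1-\eta}z)$ and $t=X^{-1+3\eta/2}$. The mass of $k_X$
outside the disk of radius $t$ is $O(1/X)$. Let $E$ be the set of points
within $2t$ of a circle of level at most $X_0$. Then
$|E|\ll tX_0+t^2X_0^2\ll X^{-\eta/2}$. The function $g$ is locally constant
off these circles, so for large $X$ we have everywhere
$$
|g-g*k_X|\le2\,({\bf1}_E*k_X)+O(1/X).
$$
Lemma~\ref{le73} applies to both $g*k_X$ and ${\bf1}_E*k_X$. So for all but
$O(X^{1-\eta/50})$ integers $N\in(X,2X]$, the sums of these two functions
over $\Omega_N$ are within $X^{1-\eta/50}=o(\psi(N))$ of their main terms.
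For such $N$,
\begin{equation}\label{702}
\PP_N\big(D(z_C;X_0)\le\kappa\log X_0+x\,s(X)\big)
=\Phi\big(x/\sqrt{1-2\eta}\big)+o(1).
\end{equation}

Next apply Lemma~\ref{le62} with $Y=N/X_0$, $\theta=2\eta$ and
$\lambda=\eta^{1/4}$. Uniformly for all $N\in(X,2X]$, it gives
\begin{equation}\label{703}
\PP_N\Big(\Big|\dep(C)-D(z_C;X_0)-\kappa\log\frac N{X_0}\Big|>\eta^{1/4}s(N)\Big)
\ll e^{-1/(8\sqrt\eta)}+o(1).
\end{equation}
Also $s(N)\sim s(X)$. Given $\epsilon$, choose $\eta$ small enough, and use
(\ref{702}) for each $x$ in a sufficiently fine and long finite grid. By
(\ref{703}) and the monotonicity of distribution functions,
$\Delta(N)\le\epsilon$ for all but $O(X^{1-\eta/50})$ integers $N\in(X,2X]$.
Summing over dyadic intervals proves the first assertion. The second follows
by letting $\epsilon$ tend to $0$ slowly.\bsq

\section{Concluding remarks}

This paper located the threshold in the containment theorem of \cite{II} for
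every bounding curvature, and found the width of the window around it. It is
natural to conjecture that $\Delta(N)\to0$ as $N\to\infty$, with no
exceptional set. We have not proved this.

The proof of Theorem~\ref{th61} writes the depth as a function of the center
plus a function of the shape, up to a negligible error. Each is observed at
scale about $N^{-1/2}$, and Theorem~\ref{th51} controls them one at a time.
The conjecture concerns their joint distribution. There are about $N^2$ pairs
of cells at this scale and only about $N$ circles, so joint equidistribution
in these cells is impossible. Our only substitute for it is
Lemma~\ref{le73}, which requires an average over $N$.

\end{document}
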